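\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A Feynman--Kac proof of the weak coupling limit\\ of KPZ with rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

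\begin{document}
\maketitle

\begin{abstract}
Gerencs\'er and Toninelli showed that the weakly coupled KPZ equation driven by $\gamma>1/4$ derivatives of space-time white noise has a Gaussian limit containing a new, independent white noise. We prove their theorem without regularity structures, for the same space-time mollification, exponents, initial data and topology. No trees or diagrams are needed. The counterterm is a single free energy, and one Neumann series bounds all Wiener chaos components of the Cole--Hopf transform.
\end{abstract}

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq:KPZ}
(\dd_t-\Delta)h=(\dd_xh)^2+D^\gamma\xi
\end{equation}
on $\T=\R/\Z$, where $\xi$ is a white noise on $\R\times\T$ and $D$ is the spatial Fourier multiplier with symbol $|k|$. Hoshino \cite{Hos} constructed renormalised solutions for $\gamma<1/4$. From $\gamma=1/4$ on, the second Picard iterate has infinite variance, although the equation remains subcritical for all $\gamma<1/2$. Gerencs\'er and Toninelli \cite{GT} found that if the nonlinearity is damped just enough to compensate for this divergence, it survives in the limit as an additional white noise.

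Their setting is the following. Fix $\gamma>1/4$ and a smooth even probability density $\rho$ supported in $[-1/4,1/4]$. Put $\rho^\eps=\eps^{-1}\rho(\cdot/\eps)$, $\varrho^\eps(t,x)=\rho^{\eps^2}(t)\rho^\eps(x)$, $\xi^\eps=\varrho^\eps*\xi$ and $\xi^0=\xi$. With $P_t=e^{t\Delta}$, let
\[
X^\eps(t)=\int_0^\infty P_sD^\gamma\xi^\eps(t-s)\,ds,\qquad \zeta^\eps=X^\eps(0),\qquad \eps\in[0,1],
\]
be the stationary solution of the linear equation and its initial value. For $\eps>0$ set
\[
\lambda=\eps^{2\gamma-1/2},
\]
and let $h^\eps$ solve
\begin{equation}\label{eq:KPZ-eps}
(\dd_t-\Delta)h^\eps=\lambda(\dd_xh^\eps)^2-C^\eps+D^\gamma\xi^\eps,\qquad h^\eps(0)=\zeta^\eps+\psi.
\end{equation}
The solution is global, because $e^{\lambda h^\eps}$ is the positive solution of a linear heat equation with a smooth potential. We write $\cC^\alpha=B^\alpha_{\infty,\infty}(\T)$. For $\alpha\in(0,1)$ we use the H\"older norm $\|f\|_\alpha=\|f\|_\infty+[f]_\alpha$ on this space.

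\begin{theorem}[{\cite[Thm.~1.1]{GT}}]\label{thm:main}
Let $\gamma>1/4$, $\kappa,T,\theta>0$ and $\psi\in\cC^\theta$. There are constants $C^\eps$ and $c_{\gamma,\rho}>0$ such that, as $\eps\to0$, $h^\eps$ converges in law in $C([0,T];\cC^{\theta\wedge(1/2-\gamma)-\kappa})$ to the solution of
\[
(\dd_t-\Delta)\tilde h=c_{\gamma,\rho}\tilde\xi+D^\gamma\xi,\qquad \tilde h(0)=\zeta^0+\psi,
\]
where $\tilde\xi$ is an independent copy of $\xi$.
\end{theorem}

The proof in \cite{GT} subtracts two explicit terms from $h^\eps$ and treats the remainder by the general theory of regularity structures \cite{H14,BHZ,CH,BCCH,HS}. The purpose of this note is to replace that theory by a direct argument. The outside results we use are the Feynman--Kac formula and the three classical facts stated in Section~\ref{sec:recap}: hypercontractivity, the Brascamp--Lieb inequality and Kolmogorov's criterion.

\begin{remark}\label{rem:related}
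Hairer \cite{H25} studied the companion problem in which the noise is damped instead of the nonlinearity, with $\gamma=1$. Probabilistic proofs are known for versions of his result. Parekh \cite{Par} uses moments and obtains convergence in a weaker topology. Dareiotis and Gerencs\'er \cite{DG} use It\^o calculus, for a noise mollified in space only. These results do not cover \eqref{eq:KPZ-eps}, where the noise is correlated in time and $e^{\lambda h^\eps}$ has to be determined up to an error $o(\lambda)$.
\end{remark}

We keep the decomposition of \cite{GT}. Let
\[
\tilde\xi^\eps=\lambda\big((\dd_xX^\eps)^2-\E(\dd_xX^\eps)^2\big),\qquad \tilde\xi^0=c_{\gamma,\rho}\tilde\xi,\qquad Y^\eps(t)=\int_0^tP_{t-s}\tilde\xi^\eps(s)\,ds,
\]
where the last definition includes $\eps=0$ and $c_{\gamma,\rho}$ is given by \eqref{eq:c} below.

\begin{theorem}\label{thm:main2}
Let $\gamma>1/4$ and $T>0$.
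\begin{enumerate}
\item[(a)] For $\alpha\in(0,1/2)$, $(X^\eps,Y^\eps)\to(X^0,Y^0)$ in law in $C([0,T];\cC^{\alpha-\gamma})\times C([0,T];\cC^\alpha)$.
\item[(b)] Let $0<\alpha<\theta<1/4$ and $\psi\in\cC^\theta$, and define $C^\eps$ by \eqref{eq:C}. Then $h^\eps-X^\eps-Y^\eps$ converges to $t\mapsto P_t\psi$ in probability in $C([0,T];\cC^\alpha)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows, since $\tilde h(t)=X^0(t)+Y^0(t)+P_t\psi$ and the exponent appearing there is smaller than each of $\theta$, $1/4$ and $1/2-\gamma$.

For (b), we Wick order the exponential in the Feynman--Kac formula. This replaces the Wiener measure by a Gibbs measure whose interaction has range $\eps^2$ and Hessian $O(\eps^{2\gamma})$. Finite range gives the counterterm by subadditivity. Convexity and reflection symmetry show that each increment of the path is nearly Gaussian, so the usual Duhamel iteration still applies.

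Several ingredients come from earlier work. The closest in method is the Feynman--Kac proof of the Wong--Zakai theorem for white noise by Gu and Tsai \cite{GuT}. The tilted path measure and the Markov property of its increments are used by Gu, Ryzhik and Zeitouni \cite{GRZ} in dimensions three and higher; see \cite{BS} for an earlier central limit theorem for such measures. Chaos components are read off from the Feynman--Kac formula in \cite{HNS}, and renormalised solutions are compared with Wick-ordered ones in \cite{CDOT}. The control of marginals by convexity goes back to \cite{BL}. Finally, trading the small prefactor for regularity of the noise, as in \eqref{eq:R2} below, is also the starting point of \cite{GT}.

\section{Proof of Theorem \ref{thm:main2}}

Fourier transforms are taken with respect to the characters $e^{2\pi i(\omega t+kx)}$. Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $\gamma,\rho,T,\psi$ and on H\"older and moment exponents, but not on $\eps$, which is assumed small.

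\subsection{Proof of (a)}

Write $X^\eps=D^\gamma\varrho^\eps*\bar X$, where $\bar X$ is the stationary solution of the heat equation driven by $\xi$, with the zero mode removed. It is classical that $\bar X\in C(\R;\cC^a)$ almost surely for all $a<1/2$. Hence $X^\eps\to X^0$ almost surely in $C([0,T];\cC^{\alpha-\gamma})$. Moreover, $\sup_{t\le T}\|X^\eps(t)\|_\alpha$ is bounded by a finite random multiple of $1+\eps^{a-\gamma-\alpha}$. Taking $a>\alpha+1/4$, we record for later use that
\begin{equation}\label{eq:Xsmall}
\lambda^{1/2}X^\eps\to0\quad\text{a.s.\ in }C([0,T];\cC^\alpha),\qquad 0<\alpha<1/4.
\end{equation}

Next we compute the covariance of $\tilde\xi^\eps$. The stationary Gaussian field $\dd_xX^\eps$ has spectral density $\eps^{2-2\gamma}S(\eps^2\omega,\eps k)$ on $\R\times\Z$, where $S(\omega,0)=0$ and
\[
S(\omega,q)=\frac{|q|^{2+2\gamma}\hat\rho(q)^2\hat\rho(\omega)^2}{\omega^2+4\pi^2q^4},\qquad q\neq0.
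\]
Let $S^\eps(\omega,q)=S(\omega,q_\eps)$, where $q_\eps$ is the point of $\eps\Z$ nearest to $q$. Either $q_\eps=0$ or $q_\eps/q\in[2/3,2]$. Thus, for any $N$,
\[
S^\eps(\omega,q)\lesssim\frac{|q|^{2+2\gamma}(1+|q|)^{-N}}{\omega^2+q^4}.
\]
The square of the right-hand side has integral proportional to $\int|q|^{4\gamma-2}(1+|q|)^{-2N}dq$, which is finite for large $N$ because $\gamma>1/4$. By dominated convergence, $S^\eps\to S$ in $L^2(\R^2)$.

By Wick's formula, the covariance of $\tilde\xi^\eps$ is $2\lambda^2$ times the square of that of $\dd_xX^\eps$. Since $\lambda^2\eps^{2-4\gamma}=\eps$, its spectral density at $(\omega_0,k_0)$ is
\[
2\int_{\R^2}S^\eps(\omega,q)\,S^\eps(\omega-\eps^2\omega_0,q-\eps k_0)\,d\omega\,dq.
\]
This is uniformly bounded. By continuity of translations in $L^2$, it converges pointwise to
\begin{equation}\label{eq:c}
c_{\gamma,\rho}^2:=2\|S\|_{L^2(\R^2)}^2\in(0,\infty).
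\end{equation}
Consequently, for $\varphi\in L^2(\R\times\T)$,
\begin{equation}\label{eq:var}
\E\,\tilde\xi^\eps(\varphi)^2\lesssim\|\varphi\|_{L^2}^2,\qquad \E\,\tilde\xi^\eps(\varphi)^2\to c_{\gamma,\rho}^2\|\varphi\|_{L^2}^2.
\end{equation}
The first bound and the standard $L^2$ estimates on the heat kernel give
\[
\E|Y^\eps(t,x)-Y^\eps(s,y)|^2\lesssim|t-s|^{1/2}+|x-y|.
\]
By hypercontractivity and Kolmogorov's criterion, $Y^\eps$ is tight in $C([0,T];\cC^\alpha)$ for all $\alpha<1/2$.

To identify the limit, write $\dd_xX^\eps=\cA\xi$ with a convolution operator $\cA$ on $L^2(\R\times\T)$. Its squared norm is the supremum of the spectral density, so
\[
\lambda\|\cA\|^2\lesssim\lambda\sup_{k\ne0}|k|^{2\gamma-2}\hat\rho(\eps k)^2\lesssim\lambda+\eps^{3/2}\to0.
\]
Let $\phi\in L^2$, and let $\varphi$ be bounded with compact support. Then $\tilde\xi^\eps(\varphi)$ is the centred quadratic form in $\xi$ given by the Hilbert--Schmidt operator $\lambda\cA^*\varphi\cA$. In an eigenbasis of this operator,
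\[
\xi(\phi)+\tilde\xi^\eps(\varphi)=\sum_j\big(a_jN_j+b_j(N_j^2-1)\big)
\]
with independent standard Gaussians $N_j$. Here $\sum a_j^2=\|\phi\|_{L^2}^2$, $\sup_j|b_j|\to0$, and $2\sum b_j^2\to c_{\gamma,\rho}^2\|\varphi\|_{L^2}^2$ by \eqref{eq:var}. Therefore
\[
\E e^{i\xi(\phi)+i\tilde\xi^\eps(\varphi)}=\prod_j\frac{e^{-ib_j}}{\sqrt{1-2ib_j}}\exp\Big(-\frac{a_j^2}{2(1-2ib_j)}\Big)\to\exp\Big(-\frac{\|\phi\|_{L^2}^2+c_{\gamma,\rho}^2\|\varphi\|_{L^2}^2}{2}\Big).
\]
Testing $(X^0,Y^\eps)$ against smooth functions at finitely many times produces variables of this form. Together with tightness and $X^\eps\to X^0$, this proves (a).\qed

\begin{remark}
Without the factor $\hat\rho(\omega)^2$ in $S$, \eqref{eq:c} would equal $(8\pi^2)^{-1}\int|q|^{4\gamma-2}\hat\rho(q)^4dq$. Up to a numerical factor, this is the value displayed in \cite[Sec.~2.1]{GT}. The temporal mollifier does contribute, because the modes $|k|\sim\eps^{-1}$ relax on the time scale $\eps^2$. The statement of Theorem~\ref{thm:main} is unaffected.
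\end{remark}

\subsection{A short recap of the classical tools}\label{sec:recap}

\emph{Wiener chaos} \cite[Ch.~3 and 5]{Jan}. For centred jointly Gaussian $G,G'$, the Wick powers satisfy
\begin{equation}\label{eq:wick}
e^{G-\frac12\E G^2}=\sum_{n\ge0}\frac{G^{\diamond n}}{n!},\qquad \E\big[G^{\diamond n}(G')^{\diamond n}\big]=n!\,(\E GG')^n.
\end{equation}
Hypercontractivity states that $\|J\|_{L^p}\le(p-1)^{n/2}\|J\|_{L^2}$ for $p\ge2$ and $J$ in the $n$-th chaos.

\emph{The Brascamp--Lieb inequality} \cite[Thm.~4.1]{BL}. If a probability measure on a finite-dimensional Euclidean space has density $e^{-\Psi}$, where $\Psi\in C^2$ and $\nabla^2\Psi\ge c\,\mathrm{Id}$ with $c>0$, then $\mathrm{Var}(\phi)\le c^{-1}\sup|\nabla\phi|^2$ for all bounded $\phi\in C^1$.

\emph{Kolmogorov's criterion} \cite[Sec.~1.4]{Kun}. Let $a,b\in(0,1]$ and $\alpha\in(0,b)$, and let $p$ be large enough depending on these. Suppose that a continuous random field $\Phi$ on $[0,T]\times\T$ satisfies
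\[
\|\Phi(t,x)\|_{L^p}\le K,\qquad\|\Phi(t,x)-\Phi(s,y)\|_{L^p}\le K\big(|t-s|^a+|x-y|^b\big).
\]
Then, for some $a'>0$, the norm of $\Phi$ in $C^{a'}([0,T];\cC^\alpha)$ is $O(K)$ in $L^p$.

\subsection{Proof of (b)}

We drop the index $\eps$ from $h,X,Y,\zeta$. Fix $\eta\in(0,1/6]$ with $5\eta\le2\gamma-1/2$ and $2\theta\le1/2-\eta$, and set
\[
\beta=\tfrac12-\eta,\qquad \delta=\eps^{2\gamma}=\lambda\eps^{1/2},\qquad A=\lambda\eps^{-\eta}.
\]
These choices ensure that $A\to0$ and
\begin{equation}\label{eq:par}
A^{3/2}\le\lambda\eps^\eta,\qquad(\delta A)^{1/2}\le\lambda\eps^\eta.
\end{equation}

\paragraph{The potential.}
The field $V=\lambda D^\gamma\xi^\eps$ has covariance $\E V(t,x)V(s,y)=\Theta(t-s)R(x-y)$. Here $\Theta=\rho^{\eps^2}*\rho^{\eps^2}$ is an even probability density supported in $[-\eps^2,\eps^2]$, and $R$ is the even function with $\hat R(k)=\lambda^2|k|^{2\gamma}\hat\rho(\eps k)^2$. The rapid decay of $\hat\rho$ gives
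\begin{equation}\label{eq:R1}
\|R^{(m)}\|_\infty\lesssim\delta\eps^{-2-m}\quad(m=0,1,2),\qquad \hat R(k)\lesssim\lambda\eps^b|k|^{1/2+b}\quad(0\le b\le\eta).
\end{equation}
In particular,
\begin{equation}\label{eq:EX}
\lambda^2\E X(t,x)^2\lesssim\sum_{k\ne0}k^{-2}\hat R(k)\lesssim\lambda\eps^\eta.
\end{equation}

Let $R_0$ be the inverse Fourier transform on $\R$ of $|q|^{2\gamma}\hat\rho(q)^2$. It has integral zero. As a fractional derivative of order $2\gamma$ of a Schwartz function, it satisfies $|R_0(y)|\lesssim(1+|y|)^{-1-2\gamma}$. Since $R$ is the periodisation of $\lambda^2\eps^{-1-2\gamma}R_0(\cdot/\eps)$ and $\beta<2\gamma$,
\begin{equation}\label{eq:R2}
|R*g(x)|=\lambda^2\eps^{-2\gamma}\Big|\int_\R R_0(y)\big(g(x-\eps y)-g(x)\big)dy\Big|\lesssim\lambda^2\eps^{\beta-2\gamma}[g]_\beta=A[g]_\beta.
\end{equation}

\paragraph{The Feynman--Kac formula and the counterterm.}
The function $u=e^{\lambda h}$ solves $(\dd_t-\Delta)u=(V-\lambda C^\eps)u$. Let $\bP$ be the law of a Brownian motion $B$ on $\R$ with generator $\Delta$ and $B_0=0$. We denote its expectation by $\bE$, its filtration by $(\cF_s)$ and the density of $B_\tau$ by $p_\tau$. Fix $t\in[0,T]$; all estimates below are uniform in $t$. Then
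\begin{equation}\label{eq:FK}
u(t,x)=e^{-\lambda C^\eps t}\,\bE\big[e^{\lambda\psi(x+B_t)}e^{G_x(B)}\big],\qquad G_x(B)=\int_0^tV(t-s,x+B_s)\,ds+\lambda\zeta(x+B_t).
\end{equation}
For a fixed path $B$, the variable $G_x(B)$ is a centred Gaussian. Since $\lambda\zeta=\int_t^\infty P_{s-t}V(t-s)\,ds$,
\begin{equation}\label{eq:cov}
\E G_x(B)G_y(B')=\int_0^\infty\!\!\int_0^\infty\Theta(s-r)\big(P_{(s-t)_++(r-t)_+}R\big)(x-y+B_{s\wedge t}-B'_{r\wedge t})\,dr\,ds.
\end{equation}
The integral converges because $R$ has mean zero. For fixed $\eps$ it is bounded in $(B,B')$, which justifies the interchanges of sums and integrals below. In particular, $\frac12\E G_x(B)^2=H(B)+\frac12\lambda^2\E\zeta(0)^2$, where
\begin{equation}\label{eq:H}
H(B)=\int_0^t\int_s^{s+\eps^2}\Theta(r-s)\big(P_{(r-t)_+}R\big)(B_{r\wedge t}-B_s)\,dr\,ds.
\end{equation}
Any range of $s$ of length $\eps^2$ contributes at most $\delta':=\eps^2\|R\|_\infty\lesssim\delta$ to this integral.

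Define
\[
\ell(t)=\log\bE\exp\int_0^t\int_s^t\Theta(r-s)R(B_r-B_s)\,dr\,ds,\qquad t\geq 0.
\]
By the last observation, $|\log\bE e^H-\ell(t)|\le\delta'$. Together with the independence of increments, the same observation gives $|\ell(t+t')-\ell(t)-\ell(t')|\le\delta'$. Thus the continuous functions $\ell+\delta'$ and $\ell-\delta'$ are subadditive and superadditive, respectively. By Fekete's lemma we may define
\begin{equation}\label{eq:C}
C^\eps:=\lambda^{-1}\lim_{t\to\infty}\ell(t)/t,
\end{equation}
and $|\ell(t)-\lambda C^\eps t|\le\delta'$ for all $t$. Clearly $|\lambda C^\eps|\le\|R\|_\infty$.

Introduce the probability measure $d\bQ=e^Hd\bP/\bE e^H$ on paths over $[0,t]$. For a finite signed measure $\mu$ on paths and a continuous $f$ on $\T$, let
\[
J_n^\mu f(x)=\frac1{n!}\int f(x+B_t)\,G_x(B)^{\diamond n}\,\mu(dB),
\]
which belongs to the $n$-th chaos of $\xi$. By \eqref{eq:wick}, \eqref{eq:EX}, \eqref{eq:FK} and the choice of $C^\eps$,
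\begin{equation}\label{eq:chaos}
u(t,\cdot)=Z_t\sum_{n\ge0}J_n^\bQ e^{\lambda\psi},\qquad Z_t=e^{-\lambda C^\eps t+\frac12\lambda^2\E\zeta(0)^2}\,\bE e^H=1+O(\lambda\eps^\eta).
\end{equation}

\paragraph{The tilted measure.}
Conditional laws under $\bQ$ are obtained from those under $\bP$ by weighting with $e^H$ and normalising, and we always use these versions. By \eqref{eq:H}, the conditional law of $(B_r-B_s)_{r\in[s,t]}$ given $\cF_s$ depends only on the increments of $B$ in $[(s-\eps^2)_+,s]$. We call this the Markov property.

For $\chi\in C^2(\R)$ and $\tau>0$, put
\[
|\chi|_\tau=\max_{m=0,1,2}\ \sup_{y\in\R}\ \tau^{(m+1)/2}e^{y^2/(8\tau)}|\chi^{(m)}(y)|,
\]
so that $|p_\tau|_\tau\lesssim1$.

\begin{lemma}\label{lem:gauss}
Let $0\le a<b\le t$ and $\tau=b-a$. Under $\bQ$, given the increments of $B$ in $[0,a]$ and in $[b,t]$, the variable $B_b-B_a$ has a density $q$ with $|q-p_\tau|_\tau\lesssim\delta$, uniformly in $a,b$ and the conditioning. By averaging, the same holds given $\cF_a$ only.
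\end{lemma}

\begin{proof}
For a path $e$ with $\dot e\in L^2$ and $s\le r\le s+\eps^2$, we have $|e_r-e_s|\le\eps\|\dot e\|_{L^2(s,s+\eps^2)}$. Differentiating \eqref{eq:H} in two such directions and applying Cauchy--Schwarz in $s$ gives
\begin{equation}\label{eq:hess}
|\dd_e\dd_{e'}H|\le\eps^4\|R''\|_\infty\|\dot e\|_{L^2}\|\dot e'\|_{L^2}\lesssim\delta\,\|\dot e\|_{L^2}\|\dot e'\|_{L^2}.
\end{equation}

Now take $e_0=0$ and $\dot e=\tau^{-1/2}\mathbf 1_{[a,b]}$, and decompose $B=B^{\rm out}+W+ye$. Here $B^{\rm out}$ has the prescribed increments and is constant on $[a,b]$, the path $W$ vanishes outside $(a,b)$, and $y=\tau^{-1/2}(B_b-B_a)$. Under $\bP$ the three parts are independent, $W$ is a Brownian bridge and $y$ has density $p_1$. Under $\bQ$, the conditional density of $y$ is therefore proportional to $p_1e^U$, where
\[
U(y)=\log\bE_W\,e^{H(B^{\rm out}+W+ye)}.
\]

We have $U''=\langle\dd_e^2H\rangle+\mathrm{Var}(\dd_eH)$, with mean and variance taken under the law of $W$ weighted by $e^H$. The first term is $O(\delta)$ by \eqref{eq:hess}. For the second, replace $W$ by its piecewise linear interpolation on a finite partition of $[a,b]$. On the resulting Euclidean space, with norm $\|\dot W\|_{L^2}$, the weighted law has density proportional to $\exp(-\frac14\|\dot W\|_{L^2}^2+H)$. By \eqref{eq:hess}, the Brascamp--Lieb inequality applies with $c=1/4$, and $|\nabla\dd_eH|\lesssim\delta$. So the variance is $O(\delta^2)$. This bound survives refining the partition, since $H$ and $\dd_eH$ are bounded and continuous in the uniform norm. Hence $|U''|\lesssim\delta$.

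Since $R$ is even, replacing $(W,y)$ by $(-W,-y)$ changes the integrand of \eqref{eq:H} only for $s\in[a-\eps^2,a]\cup[b-\eps^2,b]$. As $W$ and $-W$ have the same law, $|U(1)-U(-1)|\lesssim\delta$. Combined with the bound on $U''$, this yields $|U'(0)|\lesssim\delta$, and so
\[
|U(y)-U(0)|+|U'(y)|+|U''(y)|\lesssim\delta(1+y^2).
\]
It follows that $\int p_1e^{U-U(0)}=1+O(\delta)$. The conditional density of $y$ is thus $p_1e^{\tilde U}$, where $\tilde U$ and its first two derivatives are $O(\delta(1+y^2))$. For small $\delta$ this implies $|p_1(e^{\tilde U}-1)|_1\lesssim\delta$, which is the claim after rescaling.
\end{proof}

\paragraph{The main estimate.}
Call a measurable family $(F_s)$ of functions on $\T$ \emph{admissible} if each $F_s$ is the convolution of $R$ with a nonnegative measure of mass at most one. By \eqref{eq:R1} and \eqref{eq:R2}, such a family satisfies
\begin{equation}\label{eq:F}
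\|F_s\|_\infty\lesssim\delta\eps^{-2},\qquad\|F_s\|_\beta\lesssim\delta\eps^{-2-\beta},\qquad\Big|\int_\T F_sg\Big|\lesssim A[g]_\beta.
\end{equation}

\begin{lemma}\label{lem:duhamel}
There is $c_0>0$, independent of $\eps$ and $t$, such that the following holds with $z=c_0/A$. For all admissible $F$ and continuous $f$, the functions
\[
M^\mu(x)=\bE^\mu\Big[f(x+B_t)\Big(e^{z\int_0^tF_s(x+B_s)ds}-1\Big)\Big],\qquad\mu\in\{\bP,\bQ\},
\]
satisfy $\|M^\bP\|_\beta\lesssim\|f\|_\infty$ and $\|M^\bQ-M^\bP\|_\beta\lesssim\delta\|f\|_\infty$.
\end{lemma}

\begin{proof}
We first show that for $\tau\le T$ and $g\in\cC^\beta$,
\begin{equation}\label{eq:smooth}
\Big\|\int_\R\chi(y)(F_rg)(\cdot+y)\,dy\Big\|_\beta\lesssim A\,|\chi|_\tau\,\tau^{-(1+\beta)/2}\big(\tau^{-\beta/2}\|g\|_\infty+[g]_\beta\big).
\end{equation}
Assume $|\chi|_\tau=1$. The periodisation $\bar\chi$ obeys $\|\bar\chi^{(m)}\|_\infty\lesssim\tau^{-(m+1)/2}$ for $m\le2$. For $m=0,1$, the $m$-th derivative at $x$ of the function in \eqref{eq:smooth} equals $\pm\int_\T F_r\,g\,\bar\chi^{(m)}(\cdot-x)$. By \eqref{eq:F}, it is bounded by a constant times $A\tau^{-(m+1)/2}(\tau^{-\beta/2}\|g\|_\infty+[g]_\beta)$. Interpolating between $m=0$ and $m=1$ proves \eqref{eq:smooth}.

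Consider measurable fields $v=(v_s(x))_{0\le s<t,\,x\in\T}$ such that $v_s$ is a function of the increments of $B$ in $[(s-\eps^2)_+,s]$. Set
\begin{align*}
\tn{v}&=\sup_{s,B}\big(\|v_s\|_\infty+(t-s)^{\beta/2}[v_s]_\beta\big),\\
(\cT^\mu v)_s(x)&=z\int_s^t\bE^\mu\big[(F_rv_r)(x+B_r-B_s)\,\big|\,\cF_s\big]\,dr.
\end{align*}
By the Markov property, $\cT^\mu v$ is again such a field. We claim that, uniformly in $s$ and $B$,
\begin{equation}\label{eq:T}
\|(\cT^\mu v)_s\|_\beta\lesssim zA\tn v,\qquad\|(\cT^\bQ v-\cT^\bP v)_s\|_\beta\lesssim\delta zA\tn v\quad\text{for deterministic }v,
\end{equation}
where the first bound holds for all fields $v$.

To prove the first bound, suppose that $r\ge s+2\eps^2$, and condition further on all increments outside $[s,r-\eps^2]$. This fixes $v_r$ and $B_r-B_{r-\eps^2}$. By Lemma~\ref{lem:gauss}, the remaining increment has a density $\chi$ with $|\chi|_\tau\lesssim1$, where $\tau=r-s-\eps^2\ge(r-s)/2$. By \eqref{eq:smooth}, these values of $r$ contribute at most a constant times
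\begin{equation}\label{eq:int}
zA\tn v\int_s^t(r-s)^{-(1+\beta)/2}\big((r-s)^{-\beta/2}+(t-r)^{-\beta/2}\big)\,dr\lesssim zA\tn v,
\end{equation}
because $\beta<1/2$. For $r<s+2\eps^2$ no smoothing is needed. By \eqref{eq:F},
\[
\|F_rv_r\|_\beta\lesssim\delta\eps^{-2}\big(\eps^{-\beta}+(t-r)^{-\beta/2}\big)\tn v,
\]
so these $r$ contribute $O(z\delta\eps^{-\beta}\tn v)$, and $\delta\eps^{-\beta}=\lambda\eps^\eta\le A$.

For the second bound, let $q$ be the density of $B_r-B_s$ under $\bQ$ given $\cF_s$. Apply \eqref{eq:smooth} to $\chi=q-p_{r-s}$, which has $|\chi|_{r-s}\lesssim\delta$, and integrate as in \eqref{eq:int}. This proves \eqref{eq:T}.

Choose $c_0$ so small that $\tn{\cT^\mu v}\le\frac12\tn v$ for both measures. Let $f^\mu_s(x)=\bE^\mu[f(x+B_t-B_s)|\cF_s]$. Since $\|\chi\|_{L^1}+\tau^{1/2}\|\chi'\|_{L^1}\lesssim|\chi|_\tau$, Lemma~\ref{lem:gauss} gives
\[
\tn{f^\bP}\lesssim\|f\|_\infty,\qquad\tn{f^\bQ-f^\bP}\lesssim\delta\|f\|_\infty.
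\]
The series $v^\mu=\sum_{n\ge0}(\cT^\mu)^nf^\mu$ therefore converges, with $\tn{v^\mu}\lesssim\|f\|_\infty$, and $v^\bP$ is deterministic. Expanding the exponential into time-ordered integrals and using the tower property shows that $M^\mu=v_0^\mu-f_0^\mu=(\cT^\mu v^\mu)_0$. The bound on $M^\bP$ now follows from \eqref{eq:T}. Finally,
\[
v^\bQ-v^\bP=(f^\bQ-f^\bP)+(\cT^\bQ-\cT^\bP)v^\bP+\cT^\bQ(v^\bQ-v^\bP),
\]
so $\tn{v^\bQ-v^\bP}\lesssim\delta\|f\|_\infty$. At $s=0$ the last two terms add up to $M^\bQ-M^\bP$, and another application of \eqref{eq:T} completes the proof.
\end{proof}

Because $z$ is large, the lemma forces the chaos components to decay geometrically. For a random function $J$ on $\T$, write
\[
\|J\|_{p,\theta}=\sup_x\|J(x)\|_{L^p}+\sup_{x\ne y}\frac{\|J(x)-J(y)\|_{L^p}}{|x-y|^\theta}.
\]

\begin{proposition}\label{prop:chaos}
Uniformly in $n\ge0$ and $f\in\cC^\theta$,
\[
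\|J_n^\bP f\|_{2,\theta}\lesssim z^{-n/2}\|f\|_\theta,\qquad\|J_n^\bQ f-J_n^\bP f\|_{2,\theta}\lesssim\delta^{1/2}z^{-n/2}\|f\|_\theta.
\]
\end{proposition}

\begin{proof}
Assume $\|f\|_\theta=1$. Let $(\mu,d)$ be either $(\bP,1)$ or $(\bQ-\bP,\delta)$, and write $J_n=J_n^\mu f$. By \eqref{eq:wick},
\[
\Gamma(x,y):=\sum_{n\ge0}z^n\E J_n(x)J_n(y)=\iint f(x+B_t)f(y+B'_t)\,e^{z\E G_x(B)G_y(B')}\mu(dB)\mu(dB').
\]
The series for $\Gamma(x,x)$ and for
\[
\square\Gamma:=\Gamma(x,x)-\Gamma(x,y)-\Gamma(y,x)+\Gamma(y,y)=\sum_{n\ge0}z^n\E\big(J_n(x)-J_n(y)\big)^2
\]
have nonnegative terms. It thus suffices to show that $\Gamma(x,x)\lesssim d$ and $\square\Gamma\lesssim d|x-y|^{2\theta}$.

For fixed $B'$, formula \eqref{eq:cov} reads
\[
\E G_x(B)G_y(B')=\int_0^tF_s(x-y+B_s)\,ds+g(x-y+B_t),
\]
where
\[
F_s=\int_0^\infty\Theta(s-r)\big(P_{(r-t)_+}R\big)(\cdot-B'_{r\wedge t})\,dr,\qquad g=\int_t^\infty P_{s-t}F_s\,ds.
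\]
The family $F$ is admissible. Also $\hat g(0)=0$, and $|\hat g(k)|\le k^{-2}\hat R(k)\lesssim\lambda|k|^{-3/2}$ for $k\neq0$. Hence $\|g\|_\beta\lesssim\lambda$ and $\|e^{zg}\|_\beta\lesssim1$, uniformly in $B'$.

Split $\Gamma=\Gamma_1+\Gamma_2$ according to $e^{z\int F+zg}=e^{zg}(e^{z\int F}-1)+e^{zg}$. For fixed $y$ and $B'$, apply Lemma~\ref{lem:duhamel} to the family $F_s(\cdot-y)$ and the function $fe^{zg(\cdot-y)}$. Since $\mu$ has total variation at most $2$, integration over $B'$ gives $\sup_y\|\Gamma_1(\cdot,y)\|_\beta\lesssim d$. As $\beta\ge2\theta$, both required bounds hold for $\Gamma_1$.

The second part is
\[
\Gamma_2(x,y)=\iint f(x+b)f(y+B'_t)\,e^{zg(x-y+b)}\,\nu(db)\,\mu(dB'),
\]
where $\nu$ is the image of $\mu$ under $B\mapsto B_t$. By Lemma~\ref{lem:gauss}, $\nu$ has total variation $O(d)$, so $|\Gamma_2|\lesssim d$. In $\square\Gamma_2$ we may replace $e^{zg(\pm(x-y)+b)}$ by $e^{zg(b)}$ at a cost $O(d|x-y|^\beta)$. What remains is
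\[
\iint\big(f(x+b)-f(y+b)\big)\big(f(x+B'_t)-f(y+B'_t)\big)e^{zg(b)}\,\nu(db)\,\mu(dB')=O(d|x-y|^{2\theta}).\qedhere
\]
\end{proof}

\paragraph{Conclusion.}
Fix $p\ge2$, and let $\eps$ be so small that $(p-1)/z\le1/4$. By hypercontractivity, the bounds of Proposition~\ref{prop:chaos} can then be summed over $n$ in the norm $\|\cdot\|_{p,\theta}$. Write $e^{\lambda\psi}=1+f$, where $f=\lambda\psi+O(\lambda^2)$ in $\cC^\theta$. Since $J_0^\bQ1=J_0^\bP1=1$ and $J_0^\bP f=P_tf$, we obtain in that norm
\begin{align*}
\sum_{n\ge0}J_n^\bQ1&=1+J_1^\bP1+J_2^\bP1+O\big(A^{3/2}+(\delta A)^{1/2}\big),\\
\sum_{n\ge0}J_n^\bQ f&=\lambda P_t\psi+O\big(\lambda^2+\lambda A^{1/2}+\lambda\delta^{1/2}\big).
\end{align*}
Both sums are $O(1)$, and by \eqref{eq:par} all the error terms are $O(\lambda\eps^\eta)$. Hence \eqref{eq:chaos} yields $\|u(t)\|_{p,\theta}\lesssim1$ and
\begin{equation}\label{eq:exp}
u(t)=1+J_1^\bP1+J_2^\bP1+\lambda P_t\psi+\lambda\cE(t),\qquad\sup_{t\le T}\|\cE(t)\|_{p,\theta}\lesssim\eps^\eta.
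\end{equation}

The two chaos terms are explicit. First, $J_1^\bP1=\bE G_x=\lambda X$. Second, $J_2^\bP1=u_2-\E u_2$, where $u_2=\frac12\bE G_x^2$. As a function of $(t,x)$, $u_2$ is the second-order term of the Feynman--Kac expansion, so it solves $(\dd_t-\Delta)u_2=\lambda VX$ with $u_2(0)=\frac12\lambda^2\zeta^2$. It follows that $u_2-\frac12\lambda^2X^2$ starts from zero and solves the heat equation with source $\lambda^2(\dd_xX)^2$. Therefore $J_2^\bP1=\lambda Y+\frac12\lambda^2(X^2-\E X^2)$, and \eqref{eq:exp} becomes
\begin{equation}\label{eq:w}
w:=\frac{u-1}\lambda=X+Y+P_t\psi+\frac\lambda2\big(X^2-\E X^2\big)+\cE.
\end{equation}

A crude bound suffices to control $\cE$ uniformly in time. By \eqref{eq:exp},
\[
(\dd_t-\Delta)\cE=\lambda^{-1}(V-\lambda C^\eps)u-\lambda^{-1}V-(VX-\E VX).
\]
At each point, the right-hand side is $O(\eps^{-N})$ in every $L^p$, with $N>0$ depending only on $\gamma$. Duhamel's formula between times $s$ and $t$, together with \eqref{eq:exp}, gives
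\[
\|\cE(t,x)-\cE(s,x)\|_{L^p}\lesssim\min\big(\eps^\eta,\ \eps^{-N}|t-s|^{\theta/2}\big)\le\eps^{\eta/2}|t-s|^a,
\]
where $a=\theta\eta/(4(N+\eta))$ does not depend on $p$. By Kolmogorov's criterion, $\cE\to0$ in probability in the Banach algebra $C([0,T];\cC^\alpha)$, whose norm we now denote by $\|\cdot\|$.

By \eqref{eq:Xsmall} and \eqref{eq:EX}, the term $\lambda(X^2-\E X^2)$ in \eqref{eq:w} also vanishes, so $\|w-X-Y-P_t\psi\|\to0$ in probability. By \eqref{eq:Xsmall} and the tightness of $Y$, it follows that $\lambda\|w\|^2\to0$ in probability. Finally, $h=\lambda^{-1}\log(1+\lambda w)$, and the power series of the logarithm gives
\[
\|h-w\|\le\lambda\|w\|^2\qquad\text{whenever }\lambda\|w\|\le1/2.
\]
Thus $\|h-X-Y-P_t\psi\|\to0$ in probability, which is (b).\qed

\begin{thebibliography}{99}

\bibitem{BS} V. Betz and H. Spohn, A central limit theorem for Gibbs measures relative to Brownian motion. \emph{Probab. Theory Related Fields} 131 (2005).

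\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{BCCH} Y. Bruned, A. Chandra, I. Chevyrev and M. Hairer, Renormalising SPDEs in regularity structures. \emph{J. Eur. Math. Soc.} 23 (2021).

\bibitem{BHZ} Y. Bruned, M. Hairer and L. Zambotti, Algebraic renormalisation of regularity structures. \emph{Invent. Math.} 215 (2019).

\bibitem{CH} A. Chandra and M. Hairer, An analytic BPHZ theorem for regularity structures. arXiv:1612.08138.

\bibitem{CDOT} X. Chen, A. Deya, C. Ouyang and S. Tindel, Moment estimates for some renormalized parabolic Anderson models. arXiv:2003.14367.

\bibitem{DG} K. Dareiotis and M. Gerencs\'er, It\^o perspective on variance renormalisation. arXiv:2603.22272.

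\bibitem{GT} M. Gerencs\'er and F. Toninelli, Weak coupling limit of KPZ with rougher than white noise. \emph{Electron. Commun. Probab.} 30 (2025), paper no.~34. arXiv:2406.08364.

\bibitem{GRZ} Y. Gu, L. Ryzhik and O. Zeitouni, The Edwards--Wilkinson limit of the random heat equation in dimensions three and higher. \emph{Comm. Math. Phys.} 363 (2018). arXiv:1710.00344.

\bibitem{GuT} Y. Gu and L.-C. Tsai, Another look into the Wong--Zakai theorem for stochastic heat equation. \emph{Ann. Appl. Probab.} 29 (2019), 3037--3061.

\bibitem{H14} M. Hairer, A theory of regularity structures. \emph{Invent. Math.} 198 (2014).

\bibitem{H25} M. Hairer, Renormalisation in the presence of variance blowup. \emph{Ann. Probab.} (2025).

\bibitem{HS} M. Hairer and R. Steele, The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{Hos} M. Hoshino, KPZ equation with fractional derivatives of white noise. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 4 (2016).

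\bibitem{HNS} Y. Hu, D. Nualart and J. Song, Feynman--Kac formula for heat equation driven by fractional white noise. \emph{Ann. Probab.} 39 (2011). arXiv:0906.3076.

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{Par} S. Parekh, Moment-based approach for two erratic KPZ scaling limits. arXiv preprint.

\end{thebibliography}

\end{document}
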